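\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator*{\avg}{\mathbb{E}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\covol}{covol}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Hybrid Burgess bounds for twisted $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of prime level $q$ and $\chi$ a primitive character of prime modulus $p$. We prove the Burgess bound for $L(\half,f\times\chi)$ in the whole range $q\le p^{64/23}$, and the stronger bound $q^{1/8}p^{3/8+\epsilon}$ for $q\le p^{25/32}$. We save a power over Khan's bound $q^{1/2}+p^{1/2}$ whenever $\log q/\log p$ stays away from $0$ and $1$.
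\end{abstract}

\maketitle

\section{Introduction}

The functional equation bounds the central value of an automorphic $L$-function of conductor $\mathfrak{q}$ by $\mathfrak{q}^{\kappa+\epsilon}$ with $\kappa=\frac14$, and the subconvexity problem asks for a smaller $\kappa$. For $GL(2)$ this was settled by Michel and Venkatesh \cite{micven}, so what remains is to find good exponents. The usual benchmarks are the Burgess exponent $\kappa=\frac{3}{16}$ and the Weyl exponent $\kappa=\frac16$. In the level aspect they are known only for special families.

We study one such family. Throughout, $p$ and $q$ are distinct primes, $\chi$ is a primitive character modulo $p$, and $f$ lies in the set $B_k^*(q)$ of normalized holomorphic newforms of even weight $k\ge2$, level $q$ and trivial nebentypus. The conductor of $L(s,f\times\chi)$ is $qp^2$. Let $0\le\vartheta\le\frac{7}{64}$ be an admissible exponent towards the Ramanujan conjecture for Maass forms; $\frac{7}{64}$ is admissible by Kim and Sarnak \cite{kim}. Up to factors $(pq)^\epsilon$, the following bounds for $L(\half,f\times\chi)$ are known:
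\begin{align}
\label{old1} &q^{\frac14}p^{\frac38}+q^{\half}p^{\frac14} &&\text{(Blomer and Harcos \cite{blohar}, after Bykovski\u{\i} \cite{byk})},\\
\label{old2} &q^{\half}+p^{\half},\quad\text{for } p^\epsilon\le q\le p^{2+\epsilon} &&\text{(Khan \cite{khan1})},\\
\label{old3} &q^{\frac{1+2\vartheta}{8}}p^{\half}+q^{\frac14}p^{\frac14} &&\text{(Khan \cite{khan2})},\\
\label{old4} &q^{\frac{5+2\vartheta}{24}}p^{\frac{11+2\vartheta}{24}} &&\text{(Yang \cite[Theorem B]{yang})}.
\end{align}
Yang also proves that $\kappa=\frac14-\frac1{120}$ is admissible for every cusp form on $GL(2)$. For real $\chi$, Petrow and Young \cite{petyou3} obtained the bound $(pq)^{1/3}$, extending work of Conrey and Iwaniec \cite{coniwa}. For general $\chi$, the bounds above reach the Burgess exponent when $q\le p^\epsilon$, when $p^{2/3}\le q\le p^{6/5}$, and, if $\vartheta=0$, when $q\asymp p^2$. The bound \eqref{old2} reaches the Weyl exponent when $q\asymp p$.

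Our main result gives the Burgess bound in the entire range of \eqref{old2} and beyond it.

\begin{theorem}\label{main}
For any $\epsilon>0$ and any distinct primes $p$ and $q$, we have
\begin{align}
\label{new1} L(\thalf,f\times\chi)&\ll_{k,\epsilon}(pq)^\epsilon\big(q^{\frac18}p^{\frac38}+q^{\frac14}p^{\frac{1+\vartheta}{4}}\big),\\
\label{new2} L(\thalf,f\times\chi)&\ll_{k,\epsilon}(pq)^\epsilon\big(q^{\frac{1+2\vartheta}{8}}p^{\frac38}+q^{\frac{5+2\vartheta}{24}}p^{\frac7{24}}\big),\\
\label{new3} L(\thalf,f\times\chi)&\ll_{k,\epsilon}(pq)^\epsilon\big(q^{\frac{1+2\vartheta}{8}}p^{\half}+q^{\frac{5+2\vartheta}{24}}p^{\frac16}\big).
\end{align}
\end{theorem}

\noindent Thus, unconditionally, $L(\half,f\times\chi)\ll q^{1/8}p^{3/8+\epsilon}$ for $q\le p^{25/32}$. This halves the exponent of $q$ in the first term of \eqref{old1}, and it lies on the line joining the Burgess bound at $q=1$ to the Weyl bound at $q=p$. Also unconditionally,
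\[
L(\thalf,f\times\chi)\ll (qp^2)^{\frac3{16}+\epsilon}\qquad\text{for } q\le p^{\frac{64}{23}}\ \text{ and for }\ p^{\frac{32}{9}}\le q\le p^{\frac{160}{23}},
\]
with an exponent below $\frac3{16}$ when $\log q/\log p$ is in the interior of these ranges. The exponent $\kappa=\frac{167}{768}<0.2175$ is admissible for all $p$ and $q$. On the Ramanujan conjecture, we get the Burgess bound for all $q\le p^{10}$ and a new case of the Weyl bound at $q\asymp p^4$.

With $\vartheta=\frac7{64}$, Theorem \ref{main} improves \eqref{old2} except for $p^{57/64}\le q\le p^{96/89}$. A separate argument covers this gap.

\begin{theorem}\label{near}
For any $\epsilon>0$, we have
\[
L(\thalf,f\times\chi)\ll_{k,\epsilon}(pq)^\epsilon
\begin{cases}
p^{\half}(q/p)^{\frac1{22}}&\text{if } q<p,\\
q^{\half}(p/q)^{\frac16}&\text{if } q>p.
\end{cases}
\]
\end{theorem}

\noindent So if $q\asymp p^\alpha$ for a fixed positive $\alpha\neq1$, we save a power over each of \eqref{old1}--\eqref{old4}. We do not pass the Weyl exponent at $q\asymp p$ or the Burgess exponent for fixed $q$. We have also been unable to remove $\vartheta$ from Theorem \ref{main}, or to prove the Weyl bound for an interval of $\alpha$.

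Theorem \ref{main} comes from the following fourth moment estimates and their amplified versions.

\begin{theorem}\label{4thmoment}
For any $\epsilon>0$, we have
\begin{multline}\label{4thm}
\sum_{f\in B_k^*(q)}|L(\thalf,f\times\chi)|^4\\
\ll_{k,\epsilon}(pq)^\epsilon\min\big(q^{\half}p^{\frac32}+qp^{1+\vartheta},\ q^{\half+\vartheta}p^{\frac32}+qp,\ q^{\half+\vartheta}p^2+q\big).
\end{multline}
\end{theorem}

\noindent The estimate behind \eqref{old3} is $q^{1/2+\vartheta}p^2+qp$ \cite[Theorem 1.2]{khan2}. Our second bound saves $p^{1/2}$ in its first term, and our third bound saves $p$ in its second term.

We write $L(\half,f\times\chi)^2$ as an integral of $f$ against two Eisenstein series, remove $f$ by Cauchy's inequality, and regroup the four remaining factors. This strategy is due to Bernstein and Reznikov \cite{berrez}, Venkatesh \cite{ven}, and Michel and Venkatesh \cite{micven}. See also Blomer, Jana and Nelson \cite{bjn}, and the reciprocity formulae in \cite{blokha,yang}. As in \cite{byk,blohar}, we raise the level to $pq$. The prime $p$ then enters through a square matrix of character sums of size $p+1$. The saving $p^{1/2}$ comes from Lemma \ref{schatten}, an essentially optimal bound for the fourth moment of its singular values. Its proof uses Deligne's theorem, as do the local estimates in \cite{coniwa,petyou1}. Norms of related matrices of quadratic characters were studied by Kunisky and Yu \cite{kunyu}. The global expression that remains is symmetric in $p$ and $q$, so we may apply the Kim--Sarnak bound at either prime. This is why the first term of \eqref{new1} is free of $\vartheta$.

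The value of $\epsilon$ may change from line to line, and implied constants may depend on $\epsilon$ and $k$. We put $Q=pq$ and write $U\lle V$ for $|U|\ll Q^\epsilon V$. The symbol $\avg$ denotes an average over a finite set, and $e(x)=e^{2\pi ix}$.

\section{Preliminaries}

\subsection{Lattices and Hecke operators}

Let $\X_N$ be the space of pairs of lattices $\Lambda\supset\Lambda'$ in $\mathbb{C}$ with $\Lambda/\Lambda'$ cyclic of order $N$, taken up to positive scaling. This is $\Gamma_0(N)\backslash SL_2(\mathbb{R})$, and we give it the invariant probability measure. Put $\X=\X_1$ and $\Lambda_z=\langle z,1\rangle$ for $z=x+iy$ with $y>0$.

For nonzero $v\in\Lambda$, let $y_\Lambda(v)=\covol(\Lambda)/|v|^2$, and let $\hgt(\Lambda)$ be the largest of these numbers. We have
\begin{equation}\label{parallel}
y_\Lambda(v)y_\Lambda(v')\le1\quad\text{unless $v$ and $v'$ are parallel}.
\end{equation}
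The number of primitive $v$ with $y_\Lambda(v)>Y$ is $O(1+Y^{-1})$. If $G(\Lambda,v)$ is invariant under scaling by $\mathbb{C}^\times$, then unfolding gives
\begin{equation}\label{unfold}
\int_\X\ \sum_{v\text{ primitive}}G(\Lambda,v)=\frac6\pi\int_0^\infty\int_0^1G(\Lambda_z,1)\frac{dx\,dy}{y^2}.
\end{equation}
In particular, the set where $\hgt>Z$ has measure $O(1/Z)$.

We call a function in $L^2(\X_N)$ \emph{non-cuspidal} if it is orthogonal to all cusp forms. Examples are constants and incomplete Eisenstein series. The latter are sums over primitive $v\in\Lambda$ of bounded terms that are invariant under the stabilizer of $v$ in $SL_2(\mathbb{R})$ and are supported where $y_\Lambda(v)$ lies in a compact subset of $(0,\infty)$.

For $(n,N)=1$, define
\[
(T_n\psi)(\Lambda,\Lambda')=\avg_{\Lambda_1}\psi(\Lambda_1,\Lambda_1\cap\Lambda'),
\]
where $\Lambda_1$ runs over the $\nu(n)=n\prod_{\ell|n}(1+\ell^{-1})$ sublattices with $\Lambda/\Lambda_1$ cyclic of order $n$. These operators commute and are self-adjoint. The usual Hecke operators are
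\begin{equation}\label{hecke}
\mathbb{T}_m=m^{-\half}\sum_{d^2n=m}\nu(n)T_n,\qquad\text{and}\qquad \mathbb{T}_{m_1}\mathbb{T}_{m_2}=\sum_{d|(m_1,m_2)}\mathbb{T}_{m_1m_2/d^2}.
\end{equation}

\begin{lemma}\label{gap}
Let $\psi\in L^2(\X_N)$ and $(n,N)=1$. Uniformly in $N$, we have
\[
\Big\|T_n\psi-\int\psi\Big\|\ll n^{-\half+\vartheta+\epsilon}\|\psi\|.
\]
If $\psi$ is non-cuspidal, this holds with $\vartheta$ replaced by $0$.
\end{lemma}

\proof
The residual spectrum of $\Gamma_0(N)$ consists of the constants. The eigenvalues of $\mathbb{T}_m$ are bounded by $d(m)m^\vartheta$ on the cuspidal spectrum and by $d(m)$ on the continuous spectrum. Now invert the first relation in \eqref{hecke}.
\endproof

Let $\PP(\Lambda)$ be the set of the $p+1$ sublattices of index $p$ in $\Lambda$. Let $\mathcal{H}$ be the Hilbert space of functions $\Phi$ that assign to $(\Lambda,\Lambda')\in\X_q$ a vector $(\Phi_a)_{a\in\PP(\Lambda)}$, with $\|\Phi\|^2=\int_{\X_q}\sum_a|\Phi_a|^2$. Up to normalization this is $L^2(\X_{pq})$, so $T_n$ acts on it for $(n,Q)=1$. Define $\iota:L^2(\X_q)\to\mathcal{H}$ by
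\[
(\iota G)_a(\Lambda,\Lambda')=G(a,a\cap\Lambda').
\]
This map commutes with $T_n$, and $\|\iota G\|^2=(p+1)\|G\|^2$. The involution $(\Lambda,\Lambda',a)\mapsto(a,a\cap\Lambda',p\Lambda)$ preserves the measure, so the adjoint is
\begin{equation}\label{adjoint}
(\iota^*\Phi)(\Lambda,\Lambda')=\sum_{c\in\PP(\Lambda)}\Phi_{p\Lambda}(c,c\cap\Lambda').
\end{equation}

\subsection{Modular forms and Eisenstein series}

We refer to \cite[Chapters 14 and 15]{iwakow} for background. Let $f\in B_k^*(q)$ have Hecke eigenvalues $\lambda(n)=\lambda_f(n)$. These are real and satisfy $|\lambda(n)|\le d(n)$. Put
\[
F(z)=y^{\frac k2}f(z)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}(ny)^{\frac k2}e^{-2\pi ny}e(nx).
\]
We regard $F$ as a function on $\X_q$ by setting $F(w\Lambda_z,w\Lambda_{qz})=(w/|w|)^{-k}F(z)$ for $w\in\mathbb{C}^\times$. Then $\mathbb{T}_mF=\lambda(m)F$ for $q\nmid m$. The Fricke involution gives
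\begin{equation}\label{fricke}
F(\Lambda,\Lambda')=\eta F(\Lambda',q\Lambda),\qquad \eta=-q^\half\lambda(q)=\pm1.
\end{equation}
The completed $L$-function is entire, and for some $\varepsilon$ of modulus $1$ it satisfies
\begin{equation}\label{feq}
L^*(s,f\times\chi):=\Big(\frac{pq^\half}{2\pi}\Big)^s\Gamma(s+\tfrac{k-1}2)L(s,f\times\chi)=\varepsilon L^*(1-s,f\times\overline\chi).
\end{equation}

\begin{lemma}\label{mass}
We have $\|F\|\ll q^\epsilon$. For $H\ge1$, the restriction of $\iota F$ to the set $\hgt(\Lambda')>H$ has squared norm $\lle p/H$.
\end{lemma}

\proof
Let $\Lambda=\Lambda_z$ with $y\ge\sqrt3/2$. Its sublattices $\Lambda'$ of index $q$ are $\Lambda_{qz}$ and $\langle z+u,q\rangle$ for $u\bmod q$. By \eqref{fricke} and Parseval's identity modulo $q$,
\begin{align*}
\avg_{\Lambda'}|F(\Lambda,\Lambda')|^2&=\frac1{q+1}\Big(|F(z)|^2+\sum_{u\bmod q}\Big|F\Big(\frac{z+u}q\Big)\Big|^2\Big)\\
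&\ll1+\sum_{r=1}^q\Big(\sum_{n\equiv r\bmod q}\frac{d(n)}{\sqrt n}e^{-n/q}\Big)^2\ll q^\epsilon.
\end{align*}
This bound therefore holds for every lattice $\Lambda$. It proves the first claim, and also the second with $\hgt(\Lambda)$ in place of $\hgt(\Lambda')$. Finally, $\sum_a|(\iota F)_a|^2$ is invariant under $(\Lambda,\Lambda')\mapsto(\Lambda',q\Lambda)$ by \eqref{fricke}.
\endproof

By this lemma, the large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{desiwa} gives
\begin{equation}\label{sieve}
\sum_{f\in B_k^*(q)}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(qN)^\epsilon(q+N)\sum_{n\le N}|a_n|^2.
\end{equation}

We will use the real-valued Eisenstein series of level one
\[
E(z)=\xi(y)+\sqrt y\sum_{n\neq0}d(|n|)K_0(2\pi|n|y)e(nx),\qquad \xi(y)=\thalf\sqrt y\log\frac{e^\gamma y}{4\pi},
\]
viewed as a rotation invariant function on $\X$. For $1\le Z\le Q^3$, put
\[
E_Z=E-\xi(\hgt)\mathbf{1}_{\hgt>Z},\qquad G_Z=1+\hgt\cdot\mathbf{1}_{1<\hgt\le Z}.
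\]
Both functions are non-cuspidal, and
\begin{equation}\label{trunc}
E_Z^2\lle G_Z,\qquad\int G_Z\lle1,\qquad\|G_Z\|^2\ll Z.
\end{equation}

\subsection{Approximate functional equation}

Put $W(t)=t^{\frac{k+1}2}e^{-2\pi t}K_0(2\pi t)$, so that $W(t)\ll te^{-t}$. Let $\beta_f(n)=\lambda(n)d(n)-\lambda(n/q^2)d(n/q^2)$, where the second term is present only if $q^2|n$. Define
\[
S_f(y)=\sum_{n\ge1}\frac{\chi(n)\beta_f(n)}nW\Big(\frac{ny}{pq}\Big).
\]

\begin{lemma}\label{afe}
Let $1\le H\le Q^2$. Then
\[
|L(\thalf,f\times\chi)|^4\lle pq\sum_Y\Big|\int_0^\infty S_f(y)\omega_Y(y)\frac{dy}{y^2}\Big|^2+pq\,\mathcal{R}_f^2+Q^{-10}.
\]
Here $Y$ runs over $O(\log Q)$ numbers in $[p^{-1}Q^{-\epsilon},H]$. The function $\omega_Y$ is independent of $f$, is supported on $(Y,2Y]$, and satisfies $\omega_Y\lle Y^{1/2}$. Moreover,
\begin{equation}\label{tail}
\mathcal{R}_f^2\lle\frac1H,\qquad\sum_{f\in B_k^*(q)}\mathcal{R}_f^2\lle\frac1H+\frac1p.
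\end{equation}
\end{lemma}

\proof
Comparing Euler factors gives $\sum_n\chi(n)\beta_f(n)n^{-s}=L(s,f\times\chi)^2/L(2s,\chi^2)$. By \cite[6.621.3]{gr}, the integral $\int_0^\infty W(t)t^{s-2}dt$ is a nonzero constant times $(4\pi)^{-s}\Gamma(s+\frac{k-1}2)^2/\Gamma(s+\frac k2)$. So for $\Re(s)>1$ and a constant $C_k$,
\[
L^*(s,f\times\chi)^2=C_k\,pq\Big(\frac p\pi\Big)^s\Gamma(s+\tfrac k2)L(2s,\chi^2)\int_0^\infty S_f(y)y^{s-2}dy.
\]
By \eqref{feq} and a contour shift, $L^*(\half,f\times\chi)^2=I+\varepsilon^2\overline I$, where
\[
I=\frac1{2\pi i}\int_{(2)}L^*(\thalf+u,f\times\chi)^2\frac{du}u.
\]
Hence
\[
|L(\thalf,f\times\chi)|^2\ll(pq)^\half\Big|\int_0^\infty S_f(y)h(y)\frac{dy}{y^{3/2}}\Big|,
\]
where
\[
h(y)=\frac1{2\pi i}\int_{(2)}\Big(\frac{py}\pi\Big)^u\Gamma(u+\tfrac{k+1}2)L(1+2u,\chi^2)\frac{du}u.
\]
We have $h(y)\ll_\sigma(py)^\sigma$ and $S_f(y)\ll_\sigma(Q/y)^\sigma$ for every $\sigma>0$. Thus the range $y\le2p^{-1}Q^{-\epsilon}$ is negligible. We split the rest of $y\le H$ dyadically and put $\omega_Y(y)=y^{1/2}h(y)\mathbf{1}_{Y<y\le2Y}$.

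Let $\mathcal{R}_f=\int_H^\infty|S_f(y)h(y)|y^{-3/2}dy$. The first bound in \eqref{tail} is immediate. For the second, the range $y>Q$ contributes $\lle Q^{-1/2}$ to each $\mathcal{R}_f$, which is acceptable because there are $O(q)$ forms. For $1\le y\le Q$, the second term of $\beta_f$ contributes $\lle q^{-2}$ to $S_f(y)$. Applying \eqref{sieve} to the first term in dyadic ranges of $n$, we get $\sum_f|S_f(y)|^2\lle1+y/p$. Minkowski's inequality completes the proof.
\endproof

\subsection{Conclusion of the set-up}

For $v,v'\in\Lambda$, let $[v,v']=\Im(v\overline{v'})/\covol(\Lambda)$, which is an integer. For each $a\in\PP(\Lambda)$ choose $v_a\in a\setminus p\Lambda$. For $v\in\Lambda$, define a matrix indexed by $a,b\in\PP(\Lambda)$ by
\[
R(v)_{ab}=\chi([v_a,v])\,\chi([v_b,v])\,\overline\chi([v_a,v_b]).
\]
It does not depend on the choices, and its diagonal is zero. Fix one of the numbers $Y$ in Lemma \ref{afe} and put
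\[
A(\Lambda)=\sum_{v\text{ primitive}}\omega_Y(y_\Lambda(v))\Big(\frac v{|v|}\Big)^{-k}R(v).
\]
This is compactly supported on $\X$ by \eqref{parallel}. For a function $\psi$ on $\X$, define
\[
\Phi[\psi]_a(\Lambda,\Lambda')=\sum_{b\in\PP(\Lambda)}A(\Lambda)_{ab}\,\psi(b\cap\Lambda').
\]

\begin{lemma}\label{period}
We have
\[
\langle\Phi[E],\iota F\rangle=\frac6\pi\,\eta\,\overline\chi(q)\tau(\overline\chi)\frac{pq}{q+1}\int_0^\infty S_f(y)\omega_Y(y)\frac{dy}{y^2},
\]
where $\tau(\overline\chi)$ is the Gauss sum.
\end{lemma}

\proof
By \eqref{unfold}, we must evaluate
\begin{equation}\label{inner}
\int_0^1\sum_{\Lambda'}\sum_{a,b}R(1)_{ab}\,E(b\cap\Lambda')\overline{F(a,a\cap\Lambda')}\,dx
\end{equation}
for $\Lambda=\Lambda_z$, where $\Lambda'$ runs over the $q+1$ sublattices of index $q$. Only $a=\langle z+\alpha,p\rangle$ and $b=\langle z+\beta,p\rangle$ contribute, and for these $R(1)_{ab}=\overline\chi(\beta-\alpha)$.

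First let $\Lambda'\neq\Lambda_{qz}$. We may write $\Lambda'=\langle z+\alpha,q\rangle$ and $\beta=\alpha+qt$, with $\alpha\bmod pq$ and $t\bmod p$. Put $z'=(z+\alpha)/pq$. Then $E(b\cap\Lambda')=E(z'+t/p)$, and $F(a,a\cap\Lambda')=\eta F(z')$ by \eqref{fricke}. These terms contribute
\begin{multline*}
\eta pq\sum_{t\bmod p}\overline\chi(qt)\sum_{n\ge1}\frac{\lambda(n)d(n)}nW\Big(\frac{ny}{pq}\Big)e\Big(\frac{nt}p\Big)\\
=\eta pq\,\overline\chi(q)\tau(\overline\chi)\sum_{n\ge1}\frac{\chi(n)\lambda(n)d(n)}nW\Big(\frac{ny}{pq}\Big).
\end{multline*}
For $\Lambda'=\Lambda_{qz}$, the two values are $E(q(z+\beta)/p)$ and $F((z+\alpha)/p)$. Since $\lambda(qn)=-\eta q^{-1/2}\lambda(n)$, the contribution is
\begin{multline*}
p\sum_{t\bmod p}\overline\chi(t)\sum_{n\ge1}\frac{\lambda(qn)d(n)}{nq^{1/2}}W\Big(\frac{nqy}p\Big)e\Big(\frac{nqt}p\Big)\\
=-\eta pq\,\overline\chi(q)\tau(\overline\chi)\sum_{n\ge1}\frac{\chi(q^2n)\lambda(n)d(n)}{q^2n}W\Big(\frac{q^2ny}{pq}\Big).
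\end{multline*}
Thus \eqref{inner} equals $\eta pq\,\overline\chi(q)\tau(\overline\chi)S_f(y)$.
\endproof

Lemmas \ref{afe} and \ref{period} give
\begin{equation}\label{toprove}
|L(\thalf,f\times\chi)|^4\lle\frac q{p^2}\sum_Y|\langle\Phi[E],\iota F\rangle|^2+pq\,\mathcal{R}_f^2+Q^{-10}.
\end{equation}
All estimates for $\Phi[E]$ below are uniform in $Y$.

\section{A matrix of character sums}

For a matrix $M$, let $\|M\|_\infty$ be its operator norm and $\|M\|_2$ its Hilbert--Schmidt norm. Let $\|M\|_4=\|M^*M\|_2^{1/2}$ be the $\ell^4$ norm of its singular values. Recall that $\|M\|_4\le\|M\|_2$ and $\|M_1^*M_2\|_2\le\|M_1\|_4\|M_2\|_4$.

\subsection{Hypergeometric sums}

For $l,m,t\in\Fp$, define
\begin{align*}
J(l,m)&=p^{-\half}\sum_{u\in\Fp}\chi(u)\overline\chi(u-1)\overline\chi(l+mu),\\
K(t)&=p^{-\half}\sum_{u\in\Fp^\times}\overline\chi(u-1)\overline\chi(t/u-1).
\end{align*}
For $m\neq0$ we have $J(l,m)=\overline\chi(-m)K(-l/m)$. For $t\neq0$, substituting $x_1=uy_1$ gives
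\[
\sum_{\substack{x_1,x_2,y_1,y_2\in\Fp^\times\\x_1x_2=ty_1y_2}}\chi(y_1y_2)\,e\Big(\frac{x_1+x_2-y_1-y_2}p\Big)=\tau(\chi)^2p^\half K(t).
\]
The left side is Katz's hypergeometric sum for the disjoint pairs of characters $(1,1)$ and $(\overline\chi,\overline\chi)$. By \cite[Section 8.2 and Theorem 8.4.2]{katz}, after a constant twist, $K$ is the trace function on $\PP^1\setminus\{0,1,\infty\}$ of a lisse $\ell$-adic sheaf $\mathcal{K}$ with the following properties. It has rank $2$, and is tame, geometrically irreducible and pure of weight $0$. Its local monodromy is a unipotent Jordan block of size $2$ at $0$, a character times such a block at $\infty$, and a nontrivial pseudoreflection at $1$. In particular, none of the three local monodromies is scalar, and the geometric monodromy group contains $SL_2$.

It follows that $J(l,m)\ll1$ when $lm(l+m)\neq0$. In the other cases $p^{1/2}J(l,m)$ is zero or a unit times a Jacobi sum with a nontrivial character, and the same bound holds.

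\begin{lemma}\label{kernel}
For $h\in\Fp^\times$, let $B_h$ be the matrix indexed by $m,n\in\Fp$ with entries
\[
B_h(m,n)=\overline{J(n-m,m)}\,J(n-m,m+h).
\]
Then $\|B_h\|_\infty\ll p^{\half+\epsilon}$.
\end{lemma}

\proof
Scaling $m$ and $n$ reduces us to $h=1$. Let $U\subset\mathbb{A}^2$ be the set where $m,n\notin\{0,-1\}$ and $m\neq n$. Replacing the entries outside $U$ by zero changes the norm by $O(p^{1/2})$. After multiplying the rows by numbers of modulus $1$, we are left with the matrix supported on $U$ with entries
\[
B(m,n)=\overline{K\Big(\frac{m-n}m\Big)}K\Big(\frac{m-n}{m+1}\Big).
\]
This is the trace function of a lisse sheaf $\mathcal{B}$ on $U$, pure of weight $0$.

Fix one variable at a value $x\notin\{0,-1\}$. In the other variable, $\mathcal{B}$ restricts to $\mathcal{B}_x=\mathcal{K}_1^\vee\otimes\mathcal{K}_2$, where each $\mathcal{K}_i$ is the pullback of $\mathcal{K}$ by a M\"obius transformation. At the point $0$, the sheaf $\mathcal{K}_1$ has non-scalar monodromy and $\mathcal{K}_2$ is lisse. So the rank $3$ sheaves $\mathrm{Ad}\,\mathcal{K}_i$ are geometrically irreducible and not geometrically isomorphic. Hence
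\[
\mathrm{End}(\mathcal{B}_x)=(1\oplus\mathrm{Ad}\,\mathcal{K}_1)\otimes(1\oplus\mathrm{Ad}\,\mathcal{K}_2)
\]
has a one-dimensional space of geometric invariants. Since $\mathcal{B}_x$ is pure, it is geometrically semisimple, and so geometrically irreducible. It is also ramified at the point $x$, where both factors have nontrivial unipotent monodromy.

We now show that repeated application of $p^{-1/2}B$ and $p^{-1/2}B^*$ stays within a class of trace functions. Stability under transforms of this kind was studied in \cite{fkm}. We use the complexity of sheaves from \cite[Sections 6 and 7]{qst}. Bounded complexity is preserved, uniformly in $p$, by tensor products, pullbacks and higher direct images with compact support along maps of bounded degree. On $\mathbb{A}^1$ the complexity bounds the dimensions of the stalks and the number of points at which a sheaf is not lisse. The sheaves $\mathcal{K}$ and $\mathcal{B}$ have absolutely bounded complexity.

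Let $\mathcal{T}(C)$ be the set of sums of at most $C$ functions $\gamma t$ on $\Fp$, where $|\gamma|\le C$ and $t$ is either
\begin{itemize}
\item[(i)] $p^{1/2}$ times the indicator function of a point, or
\item[(ii)] the trace function of a constructible sheaf $\mathcal{F}$ on $\mathbb{A}^1$ that is mixed of weights $\le0$ and has complexity at most $C$.
\end{itemize}
Every member of $\mathcal{T}(C)$ has $\ell^2$ norm $O_C(p^{1/2})$. We claim that $p^{-1/2}B$ maps $\mathcal{T}(C)$ into $\mathcal{T}(C')$, where $C'$ depends only on $C$.

A function of type (i) is sent to a column of $B$, which is of type (ii). For $t$ of type (ii), let $\pi_1,\pi_2:U\to\mathbb{A}^1$ be the projections. The trace formula gives $Bt=t_0-t_1+t_2$, where $t_i$ is the trace function of $R^i\pi_{1!}(\mathcal{B}\otimes\pi_2^*\mathcal{F})$. This sheaf has complexity $O_C(1)$, and it is mixed of weights $\le i$ by Deligne \cite[Theorem 3.3.1]{del}. So $p^{-1/2}t_0$ and $p^{-1/2}t_1$ are of type (ii). If $t_2(x)\neq0$, then $\mathcal{B}_x\otimes\mathcal{F}$ has nonzero geometric coinvariants on a dense open set. By irreducibility, $\mathcal{B}_x^\vee$ is then a geometric quotient of $\mathcal{F}$ there, so $\mathcal{F}$ is ramified at $x$. Thus $t_2$ is supported on $O_C(1)$ points, where it is $O_C(p)$. This proves the claim. The same argument with the variables exchanged applies to $B^*$.

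It follows that for each $j\ge1$, every column of $(p^{-1}B^*B)^j$ has norm $O_j(1)$. Hence
\[
(p^{-1}\|B\|_\infty^2)^j\le\|(p^{-1}B^*B)^j\|_2\ll_jp^\half.
\]
Taking $j$ large completes the proof.
\endproof

\subsection{Singular values}

\begin{lemma}\label{schatten}
Let $M=\sum_{c\in\PP(\Lambda)}w_cR(v_c)$ with $w_c\in\mathbb{C}$, and write $\|w\|^2=\sum_c|w_c|^2$. The entries of each row of $M$ sum to zero. Each row and each column has norm at most $p^{1/2}\|w\|$. Moreover,
\[
\|M\|_4\ll p^{\frac34+\epsilon}\|w\|.
\]
\end{lemma}

\proof
Choose a basis $e_1,e_2$ of $\Lambda$ with $[e_1,e_2]=1$. Changing $v_c$ multiplies $R(v_c)$ by a number of modulus $1$. So we may identify $\PP(\Lambda)$ with $\Fp\cup\{\infty\}$ and take $v_c=e_1+ce_2$ and $v_\infty=e_2$. For $a,b\in\Fp$, we then have
\begin{gather*}
M_{ab}=\overline\chi(b-a)\Big(w_\infty+\sum_{c\in\Fp}w_c\chi(a-c)\chi(b-c)\Big),\\
M_{a\infty}=\chi(-1)M_{\infty a}=\sum_{c\in\Fp}w_c\chi(a-c).
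\end{gather*}
Convolution with $\chi$ has norm $p^{1/2}$, and its image has sum zero. This proves the first two claims for the row and column $\infty$. Any index can be moved to $\infty$ by a change of basis, so they hold in general.

The row and column $\infty$ and the term $w_\infty$ contribute $O(p^{3/4}\|w\|)$ to $\|M\|_4$, so we discard them. What remains has the same singular values as its Fourier transform
\[
\widehat M(l,m)=\frac1p\sum_{a,b\in\Fp}M_{ab}\,e\Big(\frac{la+mb}p\Big).
\]
Substituting $a=c+s$ and $b=c+su$ with $s\neq0$, and summing over $s$, we get
\[
\widehat M(l,m)=\tau(\chi)\widehat w(l+m)J(l,m),\qquad\widehat w(n)=p^{-\half}\sum_{c\in\Fp}w_c\,e\Big(\frac{nc}p\Big).
\]
Therefore
\[
(\widehat M^*\widehat M)(m,m+h)=p\sum_{n\in\Fp}\overline{J(n-m,m)}J(n-m,m+h)\,\overline{\widehat w(n)}\widehat w(n+h).
\]
For $h=0$ this is $O(p\|w\|^2)$. For each $h\neq0$ we apply Lemma \ref{kernel}. This gives
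\[
\|\widehat M\|_4^4\ll p^3\|w\|^4+p^{3+\epsilon}\sum_{h,n}|\widehat w(n)\widehat w(n+h)|^2\ll p^{3+\epsilon}\|w\|^4.
\]
\endproof

We apply this to $A(\Lambda)$. Let $P(\Lambda)$ be $Y$ times the number of primitive $v\in\Lambda$ with $Y<y_\Lambda(v)\le2Y$. This function is non-cuspidal, and
\begin{equation}\label{Pbounds}
P\ll1+Y,\qquad\int P\ll1,\qquad\|P\|^2\ll1+Y\ll H.
\end{equation}
If such a vector $v$ lies in $c\in\PP(\Lambda)$, then it is primitive in $c$ and $y_c(v)>pY\ge Q^{-\epsilon}$. So each $c$ contains $\lle1$ of these vectors. Thus $A(\Lambda)$ has the form in Lemma \ref{schatten} with $\|w\|^2\lle P(\Lambda)$, and
\begin{equation}\label{Abounds}
\sum_bA_{ab}=0,\qquad\sum_b|A_{ab}|^2=\sum_b|A_{ba}|^2\lle pP,\qquad\|A\|_4^2\lle p^{\frac32}P.
\end{equation}

\section{Proof of Theorem \ref{4thmoment}}

We write $\Phi[E]=\Phi[E_{pH}]+\Phi^\sharp$ and treat the two parts separately.

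\subsection{The contribution of the cusp}

\begin{lemma}\label{cusp}
The function $\Phi^\sharp$ is supported on $\hgt(\Lambda')>H$, and $\|\Phi^\sharp\|\lle p$. If $H\ge p$, then also $\|\iota^*\Phi^\sharp\|\lle p$.
\end{lemma}

\proof
Let $v'$ be a shortest nonzero vector of $\Lambda'$, let $y=\hgt(\Lambda')$, and let $b_0$ be the element of $\PP(\Lambda)$ containing $v'$. We have $\hgt(b\cap\Lambda')\le py$ for all $b$, with equality for $b=b_0$. So $\Phi^\sharp$ vanishes unless $y>H$.

Suppose $y>H$ and $b\neq b_0$. The vector $pv'$ is primitive in $b\cap\Lambda'$ and has $y_{b\cap\Lambda'}(pv')=y/p$. By \eqref{parallel}, vectors not parallel to $v'$ give values at most $p/y<p$. Hence $(E-E_{pH})(b\cap\Lambda')$ is the same for all $b\neq b_0$. The rows of $A$ sum to zero, so
\[
\Phi^\sharp_a=\big(\xi(py)-\xi(y/p)\mathbf{1}_{y>p^2H}\big)A(\Lambda)_{ab_0}.
\]
Note that $y_\Lambda(v')=y/q$. If $y\ge q/Y$, then by \eqref{parallel} every $v$ contributing to $A(\Lambda)$ is parallel to $v'$, and so the column $b_0$ of $R(v)$ vanishes. Now \eqref{Abounds} gives
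\[
\|\Phi^\sharp\|^2\lle p^2\max_{1\le Z\le q/Y}Z\,\langle T_q\mathbf{1}_{Z<\hgt\le2Z},P\rangle.
\]
If $Y\le1$, then $P\ll1$ and the inner product is $O(1/Z)$. If $Y>1$, it is $\lle1/Z+(Y/qZ)^{1/2}\ll1/Z$ by Lemma \ref{gap} and \eqref{Pbounds}. This proves $\|\Phi^\sharp\|\lle p$.

Finally let $H\ge p$, and suppose that the term $c$ in \eqref{adjoint} is nonzero for $\Phi^\sharp$. Then $\hgt(c\cap\Lambda')>p$. Since the diagonal of $A$ is zero, the shortest vector of $c\cap\Lambda'$ does not lie in $p\Lambda$. It is therefore primitive in $\Lambda'$ and has $y_{\Lambda'}>1$. By \eqref{parallel} this determines it up to sign, and so determines $c$. Thus \eqref{adjoint} has at most one nonzero term, and $\|\iota^*\Phi^\sharp\|=\|\Phi^\sharp\|$.
\endproof

\subsection{The Hecke operator at $q$}

We include an operator $T_n$ for use in the next section.

\begin{lemma}\label{atq}
Let $j\in\{1,2\}$, $1\le L\le Q$ and $H=p^{j-1}L$. Put $\Phi^{(1)}=\Phi[E_{pH}]$ and $\Phi^{(2)}=\iota^*\Phi[E_{pH}]$. For $n\le Q^4$ coprime to $Q$, we have
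\[
\langle T_n\Phi^{(j)},\Phi^{(j)}\rangle\lle\frac{p^2}n+p^{1+\frac{3j}2}q^{-\half+\vartheta}\Big(1+\frac L{\sqrt n}\Big).
\]
\end{lemma}

\proof
Write $\phi=E_{pH}$, and let $\PP_j(\Lambda)$ be the set of sublattices $b$ with $\Lambda/b$ cyclic of order $p^j$. In both cases, $\Phi^{(j)}(\Lambda,\Lambda')$ is a matrix $M(\Lambda)$ applied to the vector $(\phi(b\cap\Lambda'))_{b\in\PP_j(\Lambda)}$. For $j=1$ we have $M=A$. For $j=2$, by \eqref{adjoint}, $M$ is the single row with entries $A(b+p\Lambda)_{p\Lambda,b}$. By \eqref{Abounds},
\begin{equation}\label{alpha}
\|M\|_4^2\lle p^{1+\frac j2}\,T_{p^{j-1}}P.
\end{equation}
For $b,b'\in\PP_j(\Lambda)$, define $i=i(b,b')$ by $[b:b\cap b']=p^i$. The condition $i\le1$ is an equivalence relation. It has a single class if $j=1$, and one class for each value of $b+p\Lambda$ if $j=2$. By \eqref{Abounds}, the columns of $M$ in each class sum to zero.

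For $(\Lambda,\Lambda_1)\in\X_n$, identify the index sets for $\Lambda$ and $\Lambda_1$ by intersecting with $\Lambda_1$. Then
\begin{multline}\label{open}
\langle T_n\Phi^{(j)},\Phi^{(j)}\rangle\\
=\int_{\X_n}\sum_{b,b'}\big(M(\Lambda)^*M(\Lambda_1)\big)_{bb'}\avg_{\Lambda'}\phi(b\cap\Lambda')\phi(b'\cap\Lambda_1\cap\Lambda'),
\end{multline}
where $\Lambda'$ runs over the sublattices of index $q$ in $\Lambda$. Let $\phi\otimes\phi$ denote the function on $\X_N$ given by the product of the values of $\phi$ at the two lattices. The average over $\Lambda'$ is the value of $T_q(\phi\otimes\phi)$ at the point
\[
\big(b,\ p^i(b'\cap\Lambda_1)\big)\in\X_{np^{2i}}.
\]
For each $i$ this point is distributed according to the invariant measure, because its construction commutes with $SL_2(\mathbb{R})$. The mean of $\phi\otimes\phi$ on $\X_{np^{2i}}$ is $\mu_i=\langle T_{np^{2i}}\phi,\phi\rangle$.

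We replace the average in \eqref{open} by $\mu_i$. By Cauchy's inequality and Lemma \ref{gap}, the error is
\[
\lle q^{-\half+\vartheta}\Big(\int_{\X_n}\|M(\Lambda)\|_4^2\|M(\Lambda_1)\|_4^2\Big)^\half\Big(\int_{\X_n}\sum_{b,b'}\phi(b)^2\phi(b'\cap\Lambda_1)^2\Big)^\half.
\]
We insert \eqref{alpha} and the bound $\sum_b\phi(b)^2\lle p^jT_{p^j}G_{pH}$. Let $g$ be either $T_{p^{j-1}}P$ or $T_{p^j}G_{pH}$. Then $g$ is non-cuspidal, and $\int g\lle1$ and $\|g\|^2\lle L$ by Lemma \ref{gap}, \eqref{trunc} and \eqref{Pbounds}. So $\langle T_ng,g\rangle\lle1+Ln^{-1/2}$. This gives the second term in the lemma.

It remains to bound the contribution of the means. The number $\mu_{i(b,b')}-(\mu_0-\mu_1)\mathbf{1}_{b=b'}$ depends only on the classes of $b$ and $b'$, so it contributes zero. We are left with
\[
(\mu_0-\mu_1)\int_{\X_n}\mathrm{tr}\big(M(\Lambda)^*M(\Lambda_1)\big)=(\mu_0-\mu_1)\,p(p+1)\langle T_n\mathcal{A},\mathcal{A}\rangle.
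\]
Here, for both values of $j$, the function $\mathcal{A}$ on $\X_{p^2}$ is defined by $\mathcal{A}(a,pb)=A(\Lambda)_{ab}$ for distinct $a,b\in\PP(\Lambda)$. It is an incomplete Eisenstein series of mean zero, and $\|\mathcal{A}\|\lle1$ by \eqref{Pbounds} and \eqref{Abounds}. The function $\phi$ is also non-cuspidal, with $\|\phi\|\lle1$. By Lemma \ref{gap}, both $\mu_0-\mu_1$ and $\langle T_n\mathcal{A},\mathcal{A}\rangle$ are $\lle n^{-1/2}$.
\endproof

\subsection{The Hecke operator at $p$}

\begin{lemma}\label{atp}
If $q<p$ and $H=1$, then $\|\Phi[E_p]\|^2\lle p^{\frac52}\big(q^{-\half}+p^{-\half+\vartheta}\big)$.
\end{lemma}

\proof
Here $P\ll1$, so $\|A\|_4^2\lle p^{3/2}$ everywhere. For a bounded real function $\psi$ on $\X$, we expand as in \eqref{open} and apply Cauchy's inequality. This gives $\|\Phi[\psi]\|^2\lle p^{5/2}\mathcal{D}(\psi)^{1/2}$, where
\[
\mathcal{D}(\psi)=\int_\X\ \avg_{b,b'}\ \avg_{\Lambda',\Lambda''}\psi(b\cap\Lambda')\psi(b'\cap\Lambda')\psi(b\cap\Lambda'')\psi(b'\cap\Lambda'').
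\]
In this expression $b,b'$ have index $p$ and $\Lambda',\Lambda''$ have index $q$ in $\Lambda$. We now average over $b$ and $b'$ first. Separating the terms $\Lambda'=\Lambda''$ gives
\[
\mathcal{D}(\psi)=\frac1{q+1}\|T_p\psi^2\|^2_{L^2(\X)}+\frac q{q+1}\|T_p(\psi\otimes\psi)\|^2_{L^2(\X_{q^2})}.
\]
The same expression without $T_p$ equals $\|T_q\psi^2\|^2$. Hence Lemma \ref{gap} gives
\begin{equation}\label{box}
\mathcal{D}(\psi)\lle q^{-1}\|\psi\|^4+\langle T_{q^2}\psi,\psi\rangle^2+p^{-1+2\vartheta}\|T_q\psi^2\|^2.
\end{equation}
We may replace $\vartheta$ by $0$ if $\psi^2$ and $\psi\otimes\psi$ are non-cuspidal.

Since $\Phi[1]=0$, we have $\Phi[E_p]=\Phi[\psi_1]+\Phi[\psi_2]$, where
\[
\psi_1=E_q-\int E_q,\qquad\psi_2=\xi(\hgt)\mathbf{1}_{q<\hgt\le p}.
\]
Both functions are non-cuspidal, with norm $\lle1$ and mean $\lle q^{-1/2}$. So for both, the first two terms of \eqref{box} are $\lle q^{-1}$. By \eqref{trunc} and Lemma \ref{gap}, we have $\|T_q\psi_1^2\|^2\lle\|T_qG_q\|^2\lle1$. Thus $\mathcal{D}(\psi_1)\lle q^{-1}+p^{-1+2\vartheta}$.

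Similarly, $\|T_q\psi_2^2\|^2\lle\|T_qG_p\|^2\lle p/q$. If both lattices of a pair in $\X_{q^2}$ have height greater than $q$, then their shortest vectors are parallel by \eqref{parallel}. It follows that $\psi_2\otimes\psi_2$ is an incomplete Eisenstein series, as is $\psi_2^2$. So \eqref{box} holds with $\vartheta=0$, and $\mathcal{D}(\psi_2)\lle q^{-1}$.
\endproof

\subsection{Completion of the proof}

The functions $F$ are mutually orthogonal. By Bessel's inequality and Lemma \ref{mass}, for any $\Phi\in\mathcal{H}$ we have
\[
\sum_{f\in B_k^*(q)}|\langle\Phi,\iota F\rangle|^2\lle\|\iota^*\Phi\|^2\le(p+1)\|\Phi\|^2.
\]
First take $H=1$. By \eqref{toprove}, \eqref{tail} and Lemma \ref{cusp}, the fourth moment is
\[
\lle qp+\frac qp\max_Y\|\Phi[E_p]\|^2.
\]
Lemma \ref{atq} with $j=n=L=1$ gives the second bound in \eqref{4thm}. Lemma \ref{atp} gives the first bound when $q<p$. When $q>p$, the first bound follows from the second.

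Now take $H=p$. In the same way, the fourth moment is
\[
\lle q+\frac q{p^2}\max_Y\|\iota^*\Phi[E_{p^2}]\|^2.
\]
Lemma \ref{atq} with $j=2$ and $n=L=1$ gives the third bound. \qed

\section{Proof of Theorem \ref{main}}\label{amp}

The bound \eqref{new1} follows from Theorem \ref{4thmoment} by dropping all but one term. For the others we use the amplifier of Duke, Friedlander and Iwaniec \cite{dfi}.

Fix $f$ and let $1\le L\le Q$. For a prime $\ell\nmid Q$ we have $\lambda(\ell)^2-\lambda(\ell^2)=1$, so $|\lambda(m)|\ge\half$ for some $m\in\{\ell,\ell^2\}$. Let $\mathcal{M}$ consist of $1$ and one such $m$ for each prime $\ell\le L$ not dividing $Q$. Then $L^{1-\epsilon}\ll|\mathcal{M}|\le L$, and the elements of $\mathcal{M}$ are pairwise coprime and at most $L^2$. Hence, for any $X_1,X_2,X_3\ge0$,
\begin{equation}\label{ampsum}
\sum_{m_1,m_2\in\mathcal{M}}\ \sum_{\substack{d|(m_1,m_2)\\m=m_1m_2/d^2}}\big(X_1m^{-\half}+X_2+X_3m^\half\big)\ll X_1L+X_2L^2+X_3L^4.
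\end{equation}
The self-adjoint operator $\mathbb{T}=\sum_{m\in\mathcal{M}}\mathrm{sgn}(\lambda(m))\mathbb{T}_m$ multiplies $F$ and $\iota F$ by a number at least $|\mathcal{M}|/2$.

Let $j\in\{1,2\}$ and $H=p^{j-1}L$, and put $X=p^{1+3j/2}q^{-1/2+\vartheta}$. By Lemma \ref{atq} and \eqref{hecke}, for $m\le L^4$ coprime to $Q$,
\[
\langle\mathbb{T}_m\Phi^{(j)},\Phi^{(j)}\rangle\lle p^2m^{-\half}+X(L+m^\half).
\]
So \eqref{ampsum} gives $\|\mathbb{T}\Phi^{(j)}\|^2\lle p^2L+XL^4$. We pair $\mathbb{T}\Phi^{(j)}$ with $\iota F$ if $j=1$, and with $F$ if $j=2$. Cauchy's inequality gives
\[
|\langle\Phi[E_{pH}],\iota F\rangle|^2\lle p^{2-j}\Big(\frac{p^2}L+XL^2\Big).
\]
By Lemmas \ref{mass} and \ref{cusp}, we also have $|\langle\Phi^\sharp,\iota F\rangle|^2\lle p^3/H$. Inserting these bounds and \eqref{tail} into \eqref{toprove}, we obtain
\[
|L(\thalf,f\times\chi)|^4\lle\frac{qp^{2-j}}L+q^{\half+\vartheta}p^{1+\frac j2}L^2.
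\]
Choose $L^3=\max(1,q^{1/2-\vartheta}p^{1-3j/2})$. Then $j=1$ gives \eqref{new2} and $j=2$ gives \eqref{new3}. \qed

\section{Proof of Theorem \ref{near}}

\subsection{Hecke's integral}

For $N>0$, put $z_{a,N}=\frac ap+\frac iN$. For a function $G$ of period $1$ on the upper half plane $\mathbb{H}$, put
\[
D_G(N)=\frac1p\sum_{a\bmod p}\overline\chi(a)G(z_{a,N}).
\]
Then
\[
D_F(N)=\frac{\tau(\overline\chi)}p\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{\sqrt n}\Big(\frac nN\Big)^{\frac k2}e^{-2\pi n/N}\ll p^{-\half}N^{\half+\epsilon}.
\]
Integrating against $dN/N$ gives $p^{-1}\tau(\overline\chi)L(\half,f\times\chi)$ times a nonzero constant. By \eqref{feq}, the integrals over $N\le pq^{1/2}$ and $N\ge pq^{1/2}$ have the same modulus. So for $1\le N_1\le pq^{1/2}$,
\begin{equation}\label{heckeint}
L(\thalf,f\times\chi)\lle N_1^\half+p^\half\Big|\int_{N_1}^{pq^{1/2}}D_F(N)\frac{dN}N\Big|.
\end{equation}
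Let $d\mu=dx\,dy/y^2$, and let $\rho$ denote hyperbolic distance. The mean value property of holomorphic functions gives
\begin{equation}\label{meanvalue}
F(z)=\int_{\mathbb{H}}\mathsf{k}(z,w)F(w)\,d\mu(w).
\end{equation}
Here $\mathsf{k}$ is a smooth point-pair invariant of weight $k$, depending only on $k$. We choose it so that $|\mathsf{k}|$ is smooth and supported on $\rho(z,w)\le1$.

\subsection{The case $q>p$}

We amplify and count matrices, in the manner of Iwaniec and Sarnak \cite{iwasar}. Let $1\le N\le pq^{1/2}$, and let $n\le Q^4$ be coprime to $Q$. Let $C(n)$ count the triples $(a,b,\gamma)$ in which $0\le a,b<p$, the integer matrix $\gamma$ has determinant $n$ and lower left entry divisible by $q$, and $\rho(\gamma z_{a,N},z_{b,N})\le2$. We claim that
\begin{equation}\label{count}
C(n)\lle p+\frac{p^2\sqrt n}N+\frac{p^2n}q.
\end{equation}
To see this, write
\[
\begin{pmatrix}1&-b/p\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&a/p\\0&1\end{pmatrix}=\begin{pmatrix}r/p&s/p^2\\t&u/p\end{pmatrix}.
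\]
Then $r,s,t,u$ are integers with $ru-st=np^2$ and $q|t$. In particular $ru\neq0$. We have $r\equiv-bt$ and $u\equiv at$ modulo $p$. The distance condition gives
\[
r,u\ll p\sqrt n,\qquad s\ll p^2\sqrt n/N,\qquad t\ll N\sqrt n.
\]

If $p\nmid t$, then $(r,s,t,u)$ determines the triple. By the divisor bound, there are $\lle p^2n/q$ quadruples with $s\neq0$, and $\lle N\sqrt n/q$ with $s=0$.

If $p|t$, then $(r,s,t,u)=p(r',s',t',u')$ for integers with $r'u'-s't'=n$. Integrality of $\gamma$ forces $s'-ar'+bu'-abt'\equiv0\bmod p$, which leaves $O(p)$ pairs $(a,b)$. There are $\lle n/q$ quadruples with $s't'\neq0$, and $\lle1+p\sqrt n/N+N\sqrt n/(pq)$ with $s't'=0$. Since $N/q\le p^2/N$, this proves \eqref{count}.

Let $\Xi(w)$ count the pairs $(a,\gamma)$ with $0\le a<p$, $\gamma\in\Gamma_0(q)$ and $\rho(\gamma z_{a,N},w)\le1$. Take $\mathcal{M}$ as in Section \ref{amp}. For $m\in\mathcal{M}$ we have $|F|\le2\mathbb{T}_m|F|$. So \eqref{meanvalue} and self-adjointness give
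\[
|\mathcal{M}|\sum_{a\bmod p}|F(z_{a,N})|\ll\int_{\Gamma_0(q)\backslash\mathbb{H}}|F|\sum_{m\in\mathcal{M}}\mathbb{T}_m\Xi\,d\mu.
\]
On this quotient, $\int|F|^2d\mu\lle q$, and $\int\Xi\cdot\mathbb{T}_n\Xi\,d\mu\ll n^{-1/2}C(n)$ by unfolding. Cauchy's inequality, \eqref{count} and \eqref{ampsum} now give
\[
p|D_F(N)|^2\lle\frac qL+\frac{pq}N+pL^2.
\]
Taking $L=(q/p)^{1/3}$, and $N_1=(pq)^{1/2}$ in \eqref{heckeint}, we get $L(\half,f\times\chi)\lle q^{1/3}p^{1/6}$, as required.

\subsection{The case $q<p$}

We first show that the points $z_{a,N}$ equidistribute at levels almost as large as $p$. For a smooth function $\Psi$ on $\Gamma_0(M)\backslash\mathbb{H}$, let $\mathcal{S}(\Psi)=\sum_{j\le j_0}\|\Delta^j\Psi\|$. Here $\Delta$ is the Laplacian, $j_0$ is a large absolute constant, and the measure is again the probability measure.

\begin{lemma}\label{equi}
Let $M\le4p$ be a product of at most three distinct primes different from $p$. If $\mathcal{S}(\Psi)$ is finite and $N>0$, then
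\[
\frac1p\sum_{a\bmod p}\Psi(z_{a,N})-\int\Psi\ll p^\epsilon\mathcal{S}(\Psi)\Big(\Big(\frac Mp\Big)^{\frac14}+\Big(\frac MN\Big)^\half+\frac{N^\half}p\Big).
\]
\end{lemma}

\proof
We expand $\Psi$ spectrally. The cusp forms are spanned by the functions $g(dz)$, where $g$ is a Maass newform of norm $1$ and level $M_1|M$, and $d|(M/M_1)$. For fixed $g$, their Gram matrix is a tensor product of $2\times2$ matrices with diagonal entries $1$ and off-diagonal entries $\lambda_g(\ell)\sqrt\ell/(\ell+1)$. The latter are bounded away from $\pm1$. So there is an orthonormal basis consisting of linear combinations of the $g(dz)$ with bounded coefficients. The same holds in the continuous spectrum, with $g$ the level one Eisenstein series $E(z,\half+it)$; see \cite{you}. In either case, with $y=dp/N$,
\begin{equation}\label{heckept}
\frac1p\sum_{a\bmod p}g(dz_{a,N})=p^{-\half}\lambda_g(p)g(iy)-p^{-1}g(ipy).
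\end{equation}
By Cauchy's inequality, it suffices to bound the $\ell^2$ norm of \eqref{heckept} over spectral parameters at most $T$, with polynomial dependence on $T\ge1$.

For Eisenstein series, $|\lambda_g(p)|\le2$ and $g(iy)\ll T^{O(1)}(y^{1/2}+y^{-1/2})$. This gives the last two terms in the lemma. For the newforms of level $M_1$, we use two standard estimates:
\begin{align*}
\sum_g\lambda_g(p)^4&\ll\sum_g\big(1+\lambda_g(p^2)^2\big)\ll T^{O(1)}(M_1+p)^{1+\epsilon},\\
\sum_g|L(\thalf+i\tau,g)|^4&\ll(T+|\tau|)^{O(1)}M_1^{1+\epsilon}.
\end{align*}
The first comes from Kuznetsov's formula and Weil's bound \cite[Chapter 16]{iwakow}. The second comes from the approximate functional equation and the large sieve \cite[Theorem 2]{desiwa}. By Mellin inversion, Stirling's formula and the bound of \cite{hofloc} for the first Fourier coefficient, we have
\[
g(iy)\ll(MT)^\epsilon\int_{-\infty}^\infty|L(\thalf+i\tau,g)|\,e^{-|\tau|/T}d\tau
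\]
uniformly in $y>0$. Hence $\sum_g|g(iy)|^4\ll T^{O(1)}M^{1+\epsilon}$. By Cauchy's inequality, the squared moduli of \eqref{heckept} sum to $O(T^{O(1)}p^\epsilon(M/p)^{1/2})$.
\endproof

We now apply Venkatesh's averaging argument for torus periods \cite{ven}, after removing the large values of $F$. Put $V=(p/q)^{1/22}$, and take $N_1=p/V^2$ in \eqref{heckeint}. It suffices to show that $\int_ID_F(N)\,dN/N\lle V^{-1}$ for every interval $I\subset[N_0,2N_0]$ with $N_1\le N_0\le pq^{1/2}$.

Let $G$ be the function obtained by replacing $F$ with $F\mathbf{1}_{|F|\le V}$ on the right side of \eqref{meanvalue}. It has weight $k$ and level $q$, and $\|G\|\lle1$. As a function on $\X_q$ it has mean zero, and it and its invariant derivatives of any fixed order are $O(V)$. Moreover,
\[
|F(z)-G(z)|\le\Psi_0(z):=\int_{\mathbb{H}}|\mathsf{k}(z,w)F(w)|\,\mathbf{1}_{|F(w)|>V}\,d\mu(w).
\]
We have $\int\Psi_0\ll\|F\|^2/V$ and $\mathcal{S}(\Psi_0)\ll\|F\|$. Lemma \ref{equi} with $M=q$ therefore gives $D_{F-G}(N)\lle V^{-1}$ for $N\in I$.

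It remains to treat $G$. Since $G\ll V$, we may assume that $V$ is large. Let $\ell$ run over the primes in $[V^3,2V^3]$ not dividing $Q$, and put $G^\ell(z)=G(\ell z)$. Replacing $a$ by $\ell a$ shows that $D_G(N)=\overline\chi(\ell)D_{G^\ell}(\ell N)$. We substitute this, change variables, and average over $\ell$. Cauchy's inequality in $a$ and $N$ then gives
\[
\Big|\int_ID_G(N)\frac{dN}N\Big|^2\ll\avg_{\ell_1,\ell_2}\ \max_{N\asymp V^3N_0}\Big|\frac1p\sum_{a\bmod p}\big(G^{\ell_1}\overline{G^{\ell_2}}\big)(z_{a,N})\Big|.
\]
The function $\Psi=G^{\ell_1}\overline{G^{\ell_2}}$ has weight $0$ and level $M=q\,\mathrm{lcm}(\ell_1,\ell_2)\le4pV^{-16}$, and $\mathcal{S}(\Psi)\ll V^2$. So the error in Lemma \ref{equi} is $\lle V^2\cdot V^{-4}$. If $\ell_1\neq\ell_2$, then Lemma \ref{gap} gives
\[
\int\Psi=\langle T_{\ell_1}G,T_{\ell_2}G\rangle\lle V^{-3(1-2\vartheta)}\le V^{-2}.
\]
The pairs with $\ell_1=\ell_2$ make up a proportion $\lle V^{-3}$, and for them $\int\Psi\lle1$. Hence $\int_ID_G(N)\,dN/N\lle V^{-1}$, and $L(\half,f\times\chi)\lle p^{1/2}V^{-1}$. \qed

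\end{document}
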